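\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\Large\textbf{Polynomial time estimation of the domain, drift and level sets\\ for reflected Brownian motion with drift in a polytope}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a Brownian motion with unknown Lipschitz drift, reflected in an unknown convex polytope $S\subset\R^d$ with $m$ facets and observed at equally spaced times. We construct an estimator of $S$ whose sampling frequency, sample size and running time are polynomial in $d$, $m$, the inverse accuracy and the bounds on the size of $S$ and of the drift. It contains $S$ and locates every facet on which the trajectory accumulates local time at an inverse polynomial rate. No condition is imposed on the angles between facets, and neither reversibility nor mixing is required. When the stationary density is log-concave, the polytope is recovered in measure. For a reflected Ornstein--Uhlenbeck process we also recover the drift, the stationary density and its level sets in polynomial time. For independent uniform observations, the existence of such an algorithm is a long-standing problem going back to Frieze, Jerrum and Kannan. Our method uses the dependence between observations: products of consecutive increments give the moment tensors of the facet normals.
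\end{abstract}

\section{Introduction}\label{sec:intro}

A reflected Brownian motion with drift (RBMD) moves in an unknown compact set $S\subset\R^d$, and its position is recorded at equally spaced times. From this record one wants to recover the set, the drift and the level sets of the stationary density. We study how the cost of these three tasks grows with the dimension when $S$ is a convex polytope.

The model entered set estimation through animal tracking, where $S$ represents the home range and a level set represents the core area. \citet{CFLP} estimate $S$ in the absence of drift. \citet{CFMP} allow a Lipschitz drift and estimate the stationary density, its level sets and the drift. More recently, \citet{Gui} studies the observation time needed to recover the homology of $S$. These procedures are built from hulls, balls and kernels. The exponents in their rates are of order $1/d$, so their guarantees call for an amount of data that is exponential in $d$. In the analysis of the kernel estimators, the dependence between observations is a difficulty, to be removed by a mixing inequality.

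For independent observations the role of the dimension has been studied at length. A general convex body cannot be learned from fewer than $2^{\Omega(\sqrt d)}$ uniform points \citep{GR}. For a polytope with polynomially many facets, polynomially many points are enough, and the obstacle is computational. \citet{FJK} gave a polynomial time algorithm for parallelepipeds and asked about other bodies, and \citet{AGR} settled the case of simplices. To our knowledge, no polynomial time algorithm is known for general polytopes. The situation is similar for a Gaussian law truncated to an unknown intersection of $m$ half-spaces. General methods take time $d^{\mathrm{poly}(\log m,1/\eps)}$ \citep{KTZ,LMZ}, while polynomial time is known for special sets such as a half-space, an axis-parallel box or two orthogonal half-spaces \citep{LMZ,LSSW}. Statistical query lower bounds for unknown truncation are given by \citet{DKPZ}.

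The main contribution of this paper is to show that, when the data come from a trajectory, \emph{every polytope can be estimated in polynomial time}. The sampling step is inverse polynomial, the drift is unknown and need not be a gradient, and the starting point is arbitrary. The facets may be far more numerous than the dimension and may meet at arbitrarily small angles. Trajectories are known to help in learning Boolean functions \citep{BMOS} and Markov random fields \citep{GMM}; we are not aware of a comparable result in set estimation.

Almost surely no observation falls on the boundary, so the reflections have to be inferred. We do this in two stages. First, the expected tensor product of $2j$ consecutive normalized increments is, to leading order and up to the sign $(-1)^j$, a positive combination of the tensors $a_i^{\otimes 2j}$, where $a_i$ are the facet normals. The coefficient decays at most exponentially in $j$, which allows us to take $j$ logarithmic in the parameters. From these tensors we obtain a list of directions that approximate the normals to constant accuracy. Second, a rough direction allows a multiscale test to select, using only the past, a small set of times that carries most of the local time. The sum of the increments at those times points along the true normal, with inverse polynomial error.

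Some ingredients are borrowed. Tensors of logarithmic order are too large to be stored, and we compress them by the sequential projections introduced by \citet{LL} and developed by \citet{DK}. Random contractions are a familiar way to isolate one component of a tensor; see for instance \citet{BKS}. That a wall affects the second moments of displacements at relative order $\sqrt\Delta$ is classical in diffusion physics \citep{MSS}. The high order moment identity, the control of corners with polynomial constants and the refinement stage appear to be new.

The result is one of complexity. The exponent of the polynomial is an absolute constant, but it is very large, and we do not propose the procedure for practical use. We do not solve the problem for independent observations.

\subsection{Roadmap}
Section \ref{setup} defines the process and states three properties of it with explicit dependence on the dimension. Their proofs are in Appendix B. Section \ref{est} describes the estimator. The main result is Theorem \ref{th1}, and Theorem \ref{th2} deduces recovery in measure for log-concave stationary laws; both are proved in Appendix A. Theorem \ref{th3}, proved in Appendix C, treats the drift and the level sets. Section \ref{examples} contains examples.

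\section{Reflected Brownian motion with drift in a polytope}\label{setup}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\B(x,r)$ for the closed ball, $\mu_L$ for Lebesgue measure and $d_H$ for the Hausdorff distance. For linear maps, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm. The total variation distance is $d_{TV}(\pi,\pi')=\sup_E|\pi(E)-\pi'(E)|$. The level sets of a function $g$ are $G_g(\lambda)=\{x\colon g(x)>\lambda\}$. The letters $C,c$ denote positive absolute constants that may change from line to line.

\subsection{Definition of the process}
Let $d\ge2$, and let
\[
S=\{x\in\R^d\colon y_i(x)\ge0,\ i=1,\dots,m\},\qquad y_i(x)=\ip{a_i}{x}-c_i,\qquad |a_i|=1,
\]
be a polytope with facets $F_i=S\cap\{y_i=0\}$. Throughout the paper we assume that, for some $R,\Lambda\ge1$ and some $x_*\in\R^d$,
\begin{equation}\label{ass}
\B(x_*,1)\subset S\subset\B(0,R),\qquad |\mu(x)|\le\Lambda,\qquad |\mu(x)-\mu(x')|\le\Lambda|x-x'|
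\end{equation}
for all $x,x'\in\B(0,R)$. The radius one is a normalization, obtained by Brownian scaling. The RBMD is the process with values in $S$ that solves
\begin{equation}\label{sde}
X_t=X_0+B_t+\int_0^t\mu(X_s)ds+\Phi_t,\qquad \Phi_t=\sum_{i=1}^m a_iL^i_t .
\end{equation}
Here $B$ is a standard Brownian motion for a filtration $\{\F_t\}$. The local time $L^i$ is continuous and non-decreasing, starts at zero, and increases only when $X_t\in F_i$. Strong existence and uniqueness of $(X,\Phi)$ are due to \citet{Tan}. Where several facets meet, $d\Phi$ is split among them by a fixed measurable rule. We put $L=\sum_iL^i$.

\begin{proposition}\label{path}
Let $w_s=B_s+\int_0^s\mu(X_r)dr$. If $\sup_{s\le t}|w_s|\le\omega\le1/2$, then
\[
\sup_{s\le t}|X_s-X_0|\le9R\omega\qquad\text{and}\qquad L_t\le32R^2\omega .
\]
\end{proposition}

\subsection{Time spent near facets and corners}
A \emph{slab} of width $r$ and unit normal $a$ is a set $\{x\colon\ip ax\in[b,b+r]\}$. The next bound holds for every initial law and does not involve a mixing time.

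\begin{proposition}\label{slab}
Let $E$ be a slab of width $r$ and put $\beta=r$; or let $E$ be the intersection of two slabs of width $r$, whose normals form an angle $\varphi\in(0,\pi)$, and put $\beta=r^2/\sin\varphi$. Then, for all $t\ge1$,
\[
\prob(X_t\in E)\le Cd^4R^2\Lambda^2\,\beta\,(2+|\log\beta|)^3 .
\]
\end{proposition}

\subsection{Ergodic properties}
If $\mu=-\frac12\nabla V$, the law $\pi$ with density $g\propto e^{-V}\ind_S$ is invariant. The following dimension-free bound is used in Theorems \ref{th2} and \ref{th3}, but not in Theorem \ref{th1}.

\begin{proposition}\label{mix}
If $\mu=-\frac12\nabla V$ with $V$ convex, then $\sup_{x\in S}d_{TV}(\prob_x(X_t\in\cdot),\pi)\le2^{-\lfloor t/(4R^2)\rfloor}$.
\end{proposition}

\section{Estimation of the domain, drift and level sets}\label{est}

The statistician knows $d,m,R,\Lambda$ and chooses $\eps,\sigma,\delta\in(0,1)$. The polytope, the point $x_*$ and the drift are unknown. Put
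\[
P=\max\Big\{P_0,\frac{dmR\Lambda}{\eps\sigma\delta}\Big\},\qquad q=\lceil C_2\log P\rceil,\qquad \gamma=\frac1{5000},
\]
and let $N=16^J$ be the smallest power of $16$ larger than $P^{C_3}$. The absolute constants $C_2$, $C_3$ and $P_0$ are fixed in Appendix A. We observe $X_0,X_\Delta,\dots,X_{n\Delta}$, where
\[
\tfrac12N^{-13}\le\Delta\le N^{-13},\qquad n=N^{22},\qquad T=n\Delta .
\]
Data recorded with any smaller step can be thinned to this form. We divide $[0,T]$ into $M=N^{21}$ blocks of length $\tau=N\Delta$. For $0\le k<M$ and $0\le j\le N$ we write $X_{k,j}=X_{k\tau+j\Delta}$ and $x_k=X_{k,0}$. We also put $H=M\sqrt\tau$, which is of order $N^{15}$.

\medskip
\emph{Step 1: compressed moments.} In block $k$, consider the normalized increments
\[
\xi_l=\Delta^{-1/2}(X_{k,N/2+l}-X_{k,N/2+l-1}),\qquad 1\le l\le2q+2 .
\]
We build linear maps $A_j$ on $(\R^d)^{\otimes j}$, with orthonormal rows and at most $m$ of them, starting from $A_0=1$. Given $A_{j-1}$, for $1\le j\le q+1$, let $\bar A_j=A_{j-1}\otimes I$ and
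\[
\phi_k=\bar A_j(\xi_1\otimes\dots\otimes\xi_j),\qquad\phi_k'=\bar A_j(\xi_{j+1}\otimes\dots\otimes\xi_{2j}).
\]
Denote by $[\phi]$ the projection of $\phi$ onto the ball of radius $N$ centred at the origin. Let $\hat\Gamma_j$ be the symmetric part of
\[
(-1)^j\frac{\sqrt N}{H}\sum_{k<M}[\phi_k][\phi_k']^\top .
\]
The rows of $U_j$ are orthonormal eigenvectors for the $m$ largest eigenvalues of $\hat\Gamma_j$ (for all eigenvalues if there are fewer than $m$). Set $A_j=U_j\bar A_j$. Only the matrices $U_j$ are stored, since $A_j$ is evaluated on a product of vectors by the recursion
\[
A_j(z_1\otimes\dots\otimes z_j)=U_j\big(A_{j-1}(z_1\otimes\dots\otimes z_{j-1})\otimes z_j\big).
\]

\emph{Step 2: rough directions.} Draw independent standard Gaussian vectors $z_1,\dots,z_q\in\R^d$ and put $b=A_q(z_1\otimes\dots\otimes z_q)$. Compute a unit eigenvector $v$ for the largest eigenvalue of the $d\times d$ matrix $(b\otimes I)^\top\hat\Gamma_{q+1}(b\otimes I)$. Round the coordinates of $v$ to multiples of $1/(100d)$, normalize, and add the result and its opposite to a list $\mathcal U$. Repeat this $\lceil2P\,50^q\rceil$ times.

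\medskip
\emph{Step 3: refinement.} For each $u\in\mathcal U$ and each block $k$, put $Z_j=\ip u{X_{k,j}}/\sqrt\Delta$. For $\sqrt N\le j<N$ define
\[
D_j=\sum_{l=1}^J2^{-l}(Z_j-Z_{j-4^l})_+,\qquad f_j=\ind_{\{D_j\le J/5\}},
\]
and put $f_j=0$ for $j<\sqrt N$. Let
\[
\Psi_{k,u}=\sum_{j<N}f_j\,(X_{k,j+1}-X_{k,j}).
\]
The pair $(k,u)$ is \emph{accepted} if $\sum_jf_j\le N^{1-4\gamma}$ and $|\Psi_{k,u}|\ge N^{-\gamma}\sqrt\tau$. The estimator is
\[
\hat S=\B(0,R)\cap\bigcap_{(k,u)\text{ accepted}}\Big\{x\colon\Big\langle\frac{\Psi_{k,u}}{|\Psi_{k,u}|},\,x-x_k\Big\rangle\ge-\frac\eps2\Big\}.
\]

We count arithmetic operations, comparisons, square roots and Gaussian draws at unit cost, and the diagonalization of a symmetric matrix at a cost polynomial in its size.

\begin{theorem}\label{th1}
Assume \eqref{ass}. The sampling frequency $1/\Delta$, the sample size $n$ and the number of operations needed to compute $\hat S$ are at most $(dmR\Lambda/(\eps\sigma\delta))^C$. For every initial law, with probability at least $1-\delta$,
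\begin{equation}\label{main}
S\ \subset\ \hat S\ \subset\ \big\{x\colon y_i(x)\ge-\eps\text{ for every }i\text{ such that }L_T^i\ge\sigma T\big\}.
\end{equation}
\end{theorem}

\begin{remark}
Some condition on the local times is needed, since moving outwards a facet that is never touched leaves the trajectory unchanged. The threshold $\sigma$ may be any inverse polynomial. The set $\hat S$ is described by polynomially many half-spaces, usually more than $m$.
\end{remark}

\subsection{Estimation of the domain in measure}
When the stationary law is log-concave, the facets omitted in \eqref{main} have a negligible effect. From now on $Q=dmR\Lambda/(\eps\delta)$.

\begin{theorem}\label{th2}
Assume \eqref{ass} and $\mu=-\frac12\nabla V$, for an unknown convex function $V$ on $\B(0,R)$. Let $\nu(dx)=e^{-V(x)}dx$. There is an algorithm, with sampling frequency, sample size and number of operations at most $Q^C$, whose output $\hat S$ satisfies
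\[
S\subset\hat S\qquad\text{and}\qquad\nu(\hat S\setminus S)\le\eps\,\nu(S)
\]
with probability at least $1-\delta$, for every initial law.
\end{theorem}

\subsection{Drift and level set estimation}
Consider the reflected Ornstein--Uhlenbeck process, with drift $\mu(x)=\Theta\bar x$. Here $\bar x=(x,1)\in\R^{d+1}$, $\Theta=(\Theta_0,\theta)$, and $\Theta_0$ is symmetric and negative semidefinite. The stationary density is
\[
g(x)\propto\exp\big(\ip x{\Theta_0x}+2\ip\theta x\big)\ind_S(x).
\]
Compute $\hat S$ from the interval $[0,T]$, with a smaller accuracy parameter $\eps_1$, and continue to observe on $[T,2T]$. Let $\psi_k=1$ if $\B(x_k,2\eps_1)\subset\hat S$, and $\psi_k=0$ otherwise. Define
\begin{equation}\label{ls}
\tilde\Theta=\Big(\frac1T\sum_{k=M}^{2M-1}\psi_k(x_{k+1}-x_k)\bar x_k^\top\Big)\Big(\frac1M\sum_{k=M}^{2M-1}\psi_k\bar x_k\bar x_k^\top\Big)^{-1}.
\end{equation}
Let $\hat\Theta$ be obtained by projecting the square block of $\tilde\Theta$ onto the symmetric negative semidefinite matrices. Let $\hat g$ be the density given by the formula for $g$ with $(\hat\Theta,\hat S)$ in place of $(\Theta,S)$.

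\begin{theorem}\label{th3}
Assume \eqref{ass} for the reflected Ornstein--Uhlenbeck process. The parameters can be chosen so that the sampling frequency, the sample size and the number of operations needed to compute $(\hat\Theta,\hat S)$ are at most $Q^C$, and so that, for every initial law, with probability at least $1-\delta$,
\[
\|\hat\Theta-\Theta\|_{HS}\le\eps,\qquad\int|\hat g-g|\le\eps,\qquad\sup_{\lambda>0}\int_{G_{\hat g}(\lambda)\triangle G_g(\lambda)}|g-\lambda|\le\eps .
\]
\end{theorem}

The last integral is the usual excess mass loss for level sets. Since $\hat g$ is log-concave, its normalizing constant can be approximated in polynomial time by the algorithm of \citet{LV}.

\section{Examples}\label{examples}

\subsection{No drift}
For $\mu=0$, Theorem \ref{th2} gives $\mu_L(\hat S\triangle S)\le\eps\mu_L(S)$ in polynomial time, for every polytope satisfying \eqref{ass}. This is the trajectory version of the problem of \citet{FJK}. The two problems differ only in the sampling step. Indeed, by Proposition \ref{mix}, observations taken with a step of order $R^2\log(n/\delta)$ are within total variation distance $\delta$ of an independent uniform sample.

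\subsection{Polytopes without small facets}
Suppose that $\mu=0$ and that each facet has $(d-1)$-dimensional area at least $4\sigma\mu_L(S)$. The proof of Theorem \ref{th2} shows that all facets then satisfy $L^i_T\ge\sigma T$ with probability at least $1-\delta$. In that case \eqref{main} gives $S\subset\hat S\subset x_*+(1+\eps)(S-x_*)$, so that $d_H(\hat S,S)\le2R\eps$ with probability at least $1-2\delta$.

\section{Appendix A}

This appendix contains the proofs of Theorems \ref{th1} and \ref{th2}.

The constants are chosen in the order $C_1$ (Lemma \ref{count}), $C_2$, $C_3$, $P_0$, each sufficiently large given the previous ones. In particular $q\le P$ and $\log N\le P$. We write $a\lesssim b$ if $a\le P^Cb$ with $C$ \emph{independent of $C_3$}. Thus, once $C_2$ is fixed, $C^q\lesssim1$. A quantity that is $\lesssim N^{-c}$ is smaller than each of the finitely many quantities $\gtrsim1$ that appear below.

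We use twice the following inequality. If $E_k\in\F_{(k+1)\tau}$, then with probability at least $1-e^{-x}$,
\begin{equation}\label{chern}
\sum_k\ind_{E_k}\le2\sum_k\prob(E_k\mid\F_{k\tau})+x .
\end{equation}
It holds because $\exp\sum_k\big(\ind_{E_k}-(e-1)\prob(E_k\mid\F_{k\tau})\big)$ has expectation at most one.

\subsection{Reduction to a half-space}

Inside a block we restart time, $B$, $\Phi$ and the local times from zero. Let $\Omega_k$ be the event that $\sup_{s\le\tau}|B_s|\le P^2\sqrt\tau$ in block $k$. Then $\prob(\Omega_k^c\mid\F_{k\tau})\le e^{-P^2}$. Put $\rho=18RP^2\sqrt\tau$ and $\vartheta=N^{-3}$. By Proposition \ref{path}, on $\Omega_k$,
\begin{equation}\label{local}
\sup_{s\le\tau}|X_s-x_k|\le\rho,\qquad L_\tau\le4R\rho .
\end{equation}
Hence, on $\Omega_k$, only facets with index in $I_k=\{i\colon y_i(x_k)\le\rho\}$ can be touched.

We call block $k$ \emph{interior} if $I_k$ is empty, a \emph{corner} block if $|a_i-a_{i'}|>\vartheta$ for some $i,i'\in I_k$, and \emph{flat} otherwise. The type of a block is $\F_{k\tau}$-measurable. In a flat block, let $i(k)$ be the first index minimizing $y_i(x_k)$. Put $a=a_{i(k)}$, $r_k=y_{i(k)}(x_k)$, and
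\[
\ell_s=\sup_{t\le s}\big(-r_k-\ip a{B_t}\big)_+,\qquad\tilde X_s=x_k+B_s+a\ell_s .
\]
Thus $\tilde X$ is a driftless Brownian motion reflected in a half-space. Its normal component $r_k+\ip a{B_s}+\ell_s$ is a reflected Brownian motion on $[0,\infty)$. Its tangential component is an independent Brownian motion.

\begin{lemma}\label{flat}
In a flat block, on $\Omega_k$,
\[
\sup_{s\le\tau}\big(|X_s-\tilde X_s|+|L_s-\ell_s|\big)\lesssim N^{-3}\sqrt\tau=N^{-5/2}\sqrt\Delta .
\]
\end{lemma}
\begin{proof}
The process $\chi_s=\ip a{\Phi_s}$ is non-decreasing, and
\[
y_{i(k)}(X_s)=r_k+\ip a{w_s}+\chi_s\ge0 .
\]
Therefore $\chi_s\ge\ell_s-\Lambda\tau$. If $X_s\in F_i$ with $i\in I_k$, then
\[
0=y_i(x_k)+\ip{a_i}{X_s-x_k}\ge y_{i(k)}(X_s)-\vartheta\rho .
\]
So $\chi$ increases only when $y_{i(k)}(X_s)\le\vartheta\rho$. Looking at its last time of increase before $s$, we get $\chi_s\le\ell_s+\vartheta\rho+\Lambda\tau$. Finally, $|\Phi_s-aL_s|$ and $|\chi_s-L_s|$ are at most $\vartheta L_\tau$, and \eqref{local} gives the claim.
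\end{proof}

Define the random weights
\[
W_i=\frac1H\sum_{k\text{ flat},\ i(k)=i}e^{-r_k^2/\tau}.
\]

\begin{lemma}\label{count}
There are an absolute constant $C_1$ and an event $\mathcal E$, of probability at least $1-2\delta/3$, on which the following statements hold.
\begin{itemize}
\item[i)] All the events $\Omega_k$ occur. There are at most $P^{C_1}H$ non-interior blocks and at most $P^{C_1}HN^{-3}$ corner blocks. In particular, $\sum_iW_i\le P^{C_1}$.
\item[ii)] If $L^i_T\ge\sigma T$, there are an index $i'$ with $W_{i'}\ge P^{-C_1}$ and a set $\mathcal R$ of at least $P^{-C_1}H$ flat blocks such that, for $k\in\mathcal R$, we have $i(k)=i'$, $i\in I_k$ and $\ell_\tau\ge P^{-C_1}\sqrt\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
If $i,i'\in I_k$, then $2R|a_i+a_{i'}|\ge\ip{a_i+a_{i'}}{x_*-x_k}\ge2-2\rho\ge1$. The sine of the angle between $a_i$ and $a_{i'}$ equals $\frac12|a_i-a_{i'}||a_i+a_{i'}|$, so it is at least $|a_i-a_{i'}|/(4R)$. By Proposition \ref{slab}, a block starting after time $1$ is non-interior with probability $\lesssim\sqrt\tau$. It is a corner block with probability $\lesssim\tau/\vartheta\lesssim\sqrt\tau N^{-3}$. The number of earlier blocks is at most $1+1/\tau\lesssim HN^{-3}$. Markov's inequality and $1/\delta\le P$ give i), with probability at least $1-\delta/2$.

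Given $\F_{k\tau}$, a flat block has $\ell_\tau>0$ with probability at most $e^{-r_k^2/(2\tau)}$. By \eqref{chern} we may also require that, for every $i'$,
\begin{equation}\label{hit}
\#\{k\text{ flat}\colon i(k)=i',\ \ell_\tau>0\}\le2\sum_{k\text{ flat},\ i(k)=i'}e^{-r_k^2/(2\tau)}+P .
\end{equation}

Suppose now that $L^i_T\ge\sigma T=\sigma H\sqrt\tau$. By \eqref{local}, each block contributes $\lesssim\sqrt\tau$ to $L^i_T$. Interior blocks contribute nothing, and corner blocks contribute at most $\sigma T/4$ in total. There are $\lesssim H$ flat blocks. So, for a suitable $\lambda_0\gtrsim1$, the flat blocks that contribute less than $\lambda_0\sqrt\tau$ each give at most $\sigma T/4$ in total. It follows that $\gtrsim H$ flat blocks contribute at least $\lambda_0\sqrt\tau$ each. In these blocks $i\in I_k$, and $\ell_\tau\ge\lambda_0\sqrt\tau/2$ by Lemma \ref{flat}. At least a fraction $1/m$ of them have the same index $i(k)=i'$; these form $\mathcal R$.

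The sum in \eqref{hit} is then $\gtrsim H$. It has $\lesssim H$ terms, so the Cauchy--Schwarz inequality gives $W_{i'}\gtrsim1$. None of the exponents in this proof depends on $q$.
\end{proof}

\subsection{Moments of consecutive increments}

\begin{lemma}\label{multi}
Let $\zeta_1,\dots,\zeta_j$ be random vectors adapted to a filtration $\{\mathcal G_l\}$, with $\EXP(\zeta_l\zeta_l^\top\mid\mathcal G_{l-1})\preceq s^2I$. Let $e_1,\dots,e_j$ be arbitrary random vectors with $|e_l|\le\eta$, and let $A$ be a linear map on $(\R^d)^{\otimes j}$. Then
\[
\Big\|A\bigotimes_l\zeta_l\Big\|_{L^2}\le s^j\|A\|_{HS},\qquad
\Big\|A\bigotimes_l(\zeta_l+e_l)-A\bigotimes_l\zeta_l\Big\|_{L^2}\le\big((s+\eta)^j-s^j\big)\|A\|_{HS}.
\]
\end{lemma}
\begin{proof}
Conditioning on $\mathcal G_{j-1}$ gives
\[
\EXP|A(\zeta_1\otimes\dots\otimes\zeta_j)|^2\le s^2\,\EXP\|A(\zeta_1\otimes\dots\otimes\zeta_{j-1}\otimes\cdot)\|_{HS}^2 ,
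\]
and the first bound follows by iteration. For the second, expand the product. A term with $p$ factors $e_l$ is bounded by $\eta^p$ times the Hilbert--Schmidt norm of the map obtained by inserting the remaining $\zeta_l$ in $A$. By the first bound, this norm is at most $s^{j-p}\|A\|_{HS}$ in $L^2$. Summing over the terms gives the claim.
\end{proof}

The next identity is the source of the signal. It rests on the reversibility of the one-dimensional process.

\begin{lemma}\label{oned}
Let $Y$ be a standard reflected Brownian motion on $[0,\infty)$. There are numbers $\kappa_j\ge c^j$ such that, for all $y\ge0$ and $j\ge1$,
\[
\Big|\EXP_y\prod_{l=1}^{2j}\big(Y_{N/2+l}-Y_{N/2+l-1}\big)-(-1)^j\kappa_j\frac{e^{-y^2/N}}{\sqrt N}\Big|\le\frac{C4^j}N .
\]
\end{lemma}
\begin{proof}
Let $p_t(y,y')$ be the transition density of $Y$, which is symmetric. Put
\[
\K f(y)=\int_0^\infty(y'-y)p_1(y,y')f(y')dy' .
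\]
Started at $y$, the variable $Y_1$ has the law of $|y+G|$ with $G$ standard normal. Hence $\int|y'-y|p_1(y,y')dy'\le1$, and $\K$ is bounded on $L^1$, $L^2$ and $L^\infty$. Its kernel is antisymmetric. By the Markov property, the expectation in the statement equals
\begin{equation}\label{markov}
\int_0^\infty p_{N/2}(y,y')\,\K^{2j}1(y')\,dy' .
\end{equation}

The function $h(y)=\K1(y)=2\EXP(G-y)_+$ is positive and at most $e^{-y^2/2}$. By antisymmetry,
\[
\int_0^\infty\K^{2j}1=-\ip h{\K^{2j-2}h}_{L^2}=(-1)^jk_j,\qquad\text{where }k_j=\|\K^{j-1}h\|_{L^2}^2 .
\]
For $j\ge2$ we have $k_j=-\ip{\K^{j-2}h}{\K^jh}_{L^2}\le\sqrt{k_{j-1}k_{j+1}}$. Moreover $k_2>0$, because $\K h$ is continuous and $\K h(0)=\EXP[|G|h(|G|)]>0$. Consequently $k_j\ge k_1(k_2/k_1)^{j-1}$.

Next, $\int(1+y)|y-y'|p_1(y,y')dy\le2(1+y')$, so $\int(1+y)|\K^{2j}1(y)|dy\le C4^j$. Since $|p_{N/2}(y,y')-p_{N/2}(y,0)|\le Cy'/N$, we may replace $p_{N/2}(y,y')$ in \eqref{markov} by $p_{N/2}(y,0)$, with error at most $C4^j/N$. Finally, $p_{N/2}(y,0)$ is an absolute constant times $N^{-1/2}e^{-y^2/N}$. We take $\kappa_j$ to be this constant times $k_j$.
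\end{proof}

Define
\[
\Gamma_j=\sum_{i=1}^mW_i\,(\bar A_ja_i^{\otimes j})(\bar A_ja_i^{\otimes j})^\top .
\]

\begin{lemma}\label{moment}
On $\mathcal E$, outside an event of probability at most $e^{-P}$,
\[
\max_{j\le q+1}\|\kappa_j^{-1}\hat\Gamma_j-\Gamma_j\|\le\eta,
\]
where $\eta$ is a deterministic number with $\eta\lesssim N^{-1/2}$.
\end{lemma}
\begin{proof}
First let $U_1,\dots,U_{j-1}$ be deterministic matrices of the prescribed sizes, with orthonormal rows. Then $\|\bar A_j\|\le1$ and $\|\bar A_j\|^2_{HS}\le md$. Write $\Xi_k=[\phi_k][\phi_k']^\top$ and $\EXP_k=\EXP(\cdot\mid\F_{k\tau})$. We compute $\EXP_k\Xi_k$ for each type of block. Since $\|\Xi_k\|\le N^2$, the event $\Omega_k^c$ contributes a negligible amount. The map $\phi\mapsto[\phi]$ is odd and $1$-Lipschitz.

\emph{Flat blocks.} Let $\tilde\xi_l,\tilde\phi_k,\tilde\phi'_k$ be defined from $\tilde X$. The conditional second moment matrix of $\tilde\xi_l$ given the past is at most $I$. By Lemmas \ref{flat} and \ref{multi}, replacing $\phi_k,\phi'_k$ by $\tilde\phi_k,\tilde\phi'_k$ changes $\EXP_k\Xi_k$ by $\lesssim N\cdot N^{-5/2}$. Removing the two projections then changes it by at most
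\[
N^{-1}\EXP_k\big[|\tilde\phi_k||\tilde\phi_k'|(|\tilde\phi_k|+|\tilde\phi_k'|)\big]\lesssim N^{-1}.
\]
Here Lemma \ref{multi} is applied to $\tilde\phi_k'$ conditionally on the past, and then to $\tilde\phi_k$.

The tangential increments of $\tilde X$ are centred, mutually independent and independent of the normal component. So they make no contribution to $\EXP_k(\tilde\xi_1\otimes\dots\otimes\tilde\xi_{2j})$. Lemma \ref{oned}, with $y=r_k/\sqrt\Delta$, now gives
\[
\Big\|\EXP_k\Xi_k-(-1)^j\kappa_j\frac{e^{-r_k^2/\tau}}{\sqrt N}(\bar A_ja^{\otimes j})(\bar A_ja^{\otimes j})^\top\Big\|\lesssim N^{-1}.
\]
On $\mathcal E$, these errors add up to $\lesssim H/N$.

\emph{Corner blocks.} On $\mathcal E$, they contribute $\lesssim HN^{-3}\cdot N^2=H/N$.

\emph{Interior blocks.} On $\Omega_k$ there is no reflection. So $\xi_l=G_l+\sqrt\Delta\,\mu(x_k)+e_l$, where the $G_l$ are independent standard Gaussian vectors and $|e_l|\le\Lambda\rho\sqrt\Delta\lesssim\tau$. By Lemma \ref{multi} with $s=2$, removing the $e_l$ changes $\EXP_k\Xi_k$ by $\lesssim N\tau$. After this removal, the two factors of $\Xi_k$ are conditionally independent. Each has mean $\lesssim\sqrt\Delta$, by Lemma \ref{multi} and because $[\bar A_j(G_1\otimes\dots\otimes G_j)]$ has a symmetric law. Thus $\|\EXP_k\Xi_k\|\lesssim N\tau$, and the total contribution is $\lesssim MN\tau\le HN^{-5}$.

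\emph{Fluctuations.} The matrices $U_1,\dots,U_{j-1}$ have at most $qm^2d$ entries. Since $|\xi_l|\le2R/\sqrt\Delta$, both $\Xi_k$ and $\EXP_k\Xi_k$ are Lipschitz functions of these entries, with constant at most $\exp(P^C)$. Apply Azuma's inequality to each entry of $\sum_k(\Xi_k-\EXP_k\Xi_k)$, and take a union bound over a net of cardinality $\exp(P^C)$. With probability at least $1-e^{-P}$, simultaneously for all $j\le q+1$ and all choices of the matrices,
\[
\Big\|\sum_k(\Xi_k-\EXP_k\Xi_k)\Big\|\lesssim N^2\sqrt M\le H/N .
\]

All the bounds are uniform in $U_1,\dots,U_{j-1}$, so they apply to the matrices computed from the data. Multiplying by $\sqrt N/(\kappa_jH)$, and using $\kappa_j^{-1}\lesssim1$, we obtain the lemma.
\end{proof}

\subsection{Rough directions}

All the vectors produced in Step 2 belong to a deterministic set $\mathcal N$ of unit vectors, with $\#\mathcal N\le(200d+1)^d\le e^{P^2}$.

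\begin{lemma}\label{rough}
Fix a trajectory in $\mathcal E$ for which the bound of Lemma \ref{moment} holds. With probability at least $1-me^{-P}$ over Step 2, for every $i'$ with $W_{i'}\ge P^{-C_1}$ there is $u\in\mathcal U$ with $|u-a_{i'}|\le1/10$.
\end{lemma}
\begin{proof}
We first show that the compression loses little. Let $\Pi=I-U_j^\top U_j$. The matrix $\Gamma_j$ is positive semidefinite, of rank at most $m$. So the eigenvalues of $\kappa_j^{-1}\hat\Gamma_j$ beyond the $m$-th are at most $\eta$, and $\Pi\Gamma_j\Pi\preceq2\eta I$. As $\Pi\Gamma_j\Pi$ has rank at most $m$,
\[
\sum_iW_i\big(|A_{j-1}a_i^{\otimes(j-1)}|^2-|A_ja_i^{\otimes j}|^2\big)=\operatorname{tr}(\Pi\Gamma_j\Pi)\le2m\eta .
\]
Put $t_i=(I-A_q^\top A_q)a_i^{\otimes q}$. Then $|t_i|^2=1-|A_qa_i^{\otimes q}|^2$, and summing over $j$ yields
\begin{equation}\label{resid}
\sum_iW_i|t_i|^2\le2mq\eta .
\end{equation}

Fix $i'$ as in the statement. Write $a=a_{i'}$, $s_i=1-\ip a{a_i}^2$ and $\alpha=10^{-7}$. We choose $C_2$ so that $(1-3\alpha/4)^q\le P^{-2C_1-2}$.

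Consider one repetition of Step 2. Condition on the event that $\ip{z_l}a\ge2$ for all $l\le q$, which has probability at least $50^{-q}$. The eigenvector $v$ does not change if $z_l$ is replaced by $\zeta_l=z_l/\ip{z_l}a$, so we let $b=A_q\bigotimes_l\zeta_l$. Under the conditioning, the $\zeta_l$ are independent and
\[
\EXP\zeta_l\zeta_l^\top\preceq aa^\top+\tfrac14(I-aa^\top)\preceq I .
\]
Put $p_i=\prod_l\ip{\zeta_l}{a_i}$ and $e_i=\ip{\bigotimes_l\zeta_l}{t_i}$. Then $p_{i'}=1$ and $\EXP p_i^2\le(1-3s_i/4)^q$. By Lemma \ref{multi}, $\EXP e_i^2\le|t_i|^2$ and $\EXP|b|^2\le m$. Hence, by \eqref{resid}, the variable
\[
\Upsilon=\sum_{i\colon s_i>\alpha}W_ip_i^2+\sum_iW_ie_i^2+\eta|b|^2
\]
has expectation at most $P^{-C_1-2}+3mq\eta\le\alpha W_{i'}/16$. With conditional probability at least $1/2$, we therefore have $\Upsilon\le\alpha W_{i'}/8$. We work on this event.

The matrix diagonalized in Step 2, divided by $\kappa_{q+1}$, is within $\eta|b|^2\le\Upsilon$ of
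\[
\Sigma=(b\otimes I)^\top\Gamma_{q+1}(b\otimes I)=\sum_iW_i(p_i-e_i)^2a_ia_i^\top .
\]
Let $t=\operatorname{tr}\Sigma$ and $t'=t-\ip a{\Sigma a}=\sum_iW_i(p_i-e_i)^2s_i$. Since $|e_{i'}|\le1/2$, we have $t\ge W_{i'}/4$, and so $\Upsilon\le\alpha t/2$. Separating the indices with $s_i\le\alpha$ gives $t'\le\alpha t+2\Upsilon\le2\alpha t$. The top eigenvector therefore satisfies
\[
\ip v{\Sigma v}\ge\ip a{\Sigma a}-2\Upsilon\ge(1-3\alpha)t .
\]
On the other hand, decomposing $v$ along $a$ and $a^\perp$ gives $\ip v{\Sigma v}^{1/2}\le|\ip va|\sqrt t+\sqrt{t'}$. It follows that $|\ip va|\ge1-2\sqrt\alpha$, so $v$ or $-v$ is within $1/20$ of $a$. Rounding and normalizing move it by at most $1/100$.

Each repetition thus succeeds with probability at least $50^{-q}/2$. All of them fail with probability at most $e^{-P}$, and a union bound over $i'$ ends the proof.
\end{proof}

\subsection{Refinement}

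Let $k$ be a flat block and $u$ a deterministic unit vector. We say that $k$ is \emph{good for $u$} if $\Omega_k$ occurs and
\[
\sum_{j<N}f_j\le N^{1-4\gamma},\qquad\sum_{j<N}(1-f_j)(\ell_{(j+1)\Delta}-\ell_{j\Delta})\le N^{-\gamma}\sqrt\tau .
\]
In words, the test selects few times, and these carry almost all the local time.

\begin{lemma}\label{fine}
If block $k$ is flat and $|u-a_{i(k)}|\le1/10$, the conditional probability given $\F_{k\tau}$ that $k$ is not good for $u$ is at most $CN^{-2\gamma}$.
\end{lemma}
\begin{proof}
In this proof we measure time in units of $\Delta$ and space in units of $\sqrt\Delta$. Let $\tilde D_j$ be defined as $D_j$, with $\tilde X$ in place of $X$. By Lemma \ref{flat}, $|D_j-\tilde D_j|\le1$ on $\Omega_k$.

For a standard one-dimensional Brownian motion $\beta$, the variables $G_l=2^{-l}(\beta_j-\beta_{j-4^l})$, $1\le l\le J$, are standard normal with covariances $2^{-|l-l'|}$. Their covariance matrix has norm at most $3$. So $\sum_l(G_l)_+$ and $\sum_l|G_l|$ are $\sqrt{3J}$-Lipschitz functions of a standard Gaussian vector. Their means are larger than $0.398J$ and smaller than $0.798J$, respectively. Gaussian concentration gives
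\begin{equation}\label{gauss}
\max\Big\{\prob\Big(\sum_l(G_l)_+\le J/4\Big),\ \prob\Big(\sum_l|G_l|>J\Big)\Big\}\le e^{-J/300}\le N^{-6\gamma}.
\end{equation}

\emph{Few times are selected.} Let $Y$ be the normal component of $\tilde X$. If $Y$ has no zero in $[j-\sqrt N,j]$, then $\tilde D_j=\sum_l(G_l)_+$ for $\beta=\ip uB$. In this case $f_j=1$ implies, on $\Omega_k$, that $\sum_l(G_l)_+\le J/5+1\le J/4$. The density of $Y_s$ is at most $s^{-1/2}$, so $Y$ has a zero in $[s,s+\sqrt N]$ with probability at most $N^{1/4}s^{-1/2}$. Summing over $j$ and using \eqref{gauss},
\[
\EXP_k\Big[\ind_{\Omega_k}\sum_jf_j\Big]\le N^{1-6\gamma}+2N^{3/4}+1 .
\]

\emph{Little local time is missed.} Write $u=a\cos\varphi+a'\sin\varphi$, with $a'$ a unit vector orthogonal to $a$. Then $\cos\varphi>0$ and $|\sin\varphi|\le1/10$. Now let $G_l$ be defined from $\beta=\ip{a'}B$, which is independent of $(Y,\ell)$. Since $Y\ge0$,
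\[
\tilde D_j\le Y_j+\frac1{10}\sum_l|G_l| .
\]
So, on $\Omega_k$ and for $j\ge\sqrt N$, we have $f_j=1$ whenever $Y_j\le J/20$ and $\sum_l|G_l|\le J$.

We have $\EXP_k\ell_s\le\sqrt s$ and $\EXP(\ell_{j+1}-\ell_j\mid Y_j)=h(Y_j)\le e^{-Y_j^2/2}$, with $h$ as in the proof of Lemma \ref{oned}. By independence and \eqref{gauss},
\[
\EXP_k\Big[\ind_{\Omega_k}\sum_j(1-f_j)(\ell_{j+1}-\ell_j)\Big]\le N^{1/4}+Ne^{-J^2/800}+N^{1/2-6\gamma}\le3N^{1/2-6\gamma}.
\]
In the present units $\sqrt\tau=\sqrt N$. Markov's inequality, applied to the two expectations, gives the lemma.
\end{proof}

\medskip
\noindent\textit{Proof of Theorem \ref{th1}}

Since $N$ and $50^q$ are bounded by fixed powers of $P$, and all stored matrices have size at most $md$, the bounds on the frequency, the sample size and the running time are immediate.

For a block $k$ and $u\in\mathcal N$, equation \eqref{sde} gives
\[
\Psi_{k,u}=e+\sum_i\lambda_ia_i,\qquad e=\sum_jf_j(w_{(j+1)\Delta}-w_{j\Delta}),\qquad\lambda_i=\sum_jf_j(L^i_{(j+1)\Delta}-L^i_{j\Delta})\ge0 .
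\]
Put $\lambda=\sum_i\lambda_i$. On $\Omega_k$, we have $\lambda_i=0$ unless $i\in I_k$.

The variable $f_j$ depends only on the path up to time $j\Delta$. So each coordinate of the Brownian part of $e$ is a martingale with quadratic variation $\Delta\sum_jf_j$. By the exponential martingale inequality, the probability that $\sum_jf_j\le N^{1-4\gamma}$ and this Brownian part has norm larger than $P^2N^{-2\gamma}\sqrt\tau$ is at most $2d\exp(-P^4/(2d))$. The drift part has norm at most $\Lambda\tau$. A union bound shows that, with probability at least $1-e^{-P}$, for all $k$ and all $u\in\mathcal N$,
\begin{equation}\label{noise}
\sum_jf_j\le N^{1-4\gamma}\quad\Longrightarrow\quad|e|\lesssim N^{-2\gamma}\sqrt\tau .
\end{equation}

Next, apply \eqref{chern} with $x=P^3$, together with Lemma \ref{fine}, to each pair $(i',u)$ with $u\in\mathcal N$ and $|u-a_{i'}|\le1/10$. On $\mathcal E$, outside an event of probability at most $e^{-P}$, all these pairs satisfy
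\begin{equation}\label{few}
\#\{k\text{ flat}\colon i(k)=i',\ k\text{ is not good for }u\}\lesssim N^{-2\gamma}H .
\end{equation}

With probability at least $1-\delta$, the event $\mathcal E$ occurs, the conclusions of Lemmas \ref{moment} and \ref{rough} hold, and so do \eqref{noise} and \eqref{few}. The last two bounds are uniform over $\mathcal N$, so they apply to the data-dependent list $\mathcal U$. We work on this event.

\emph{The inclusion $S\subset\hat S$.} Let $(k,u)$ be accepted, in a block of any type, and write $\Psi=\Psi_{k,u}$. By \eqref{noise}, $|e|\lesssim N^{-\gamma}|\Psi|$. For $i\in I_k$ we have $\ip{a_i}{x_*-x_k}\ge1-\rho\ge1/2$. Hence $\lambda\le4R|\Psi-e|\le8R|\Psi|$. For $x\in S$ and $i\in I_k$ we have $\ip{a_i}{x-x_k}\ge-\rho$. Therefore
\[
\ip\Psi{x-x_k}\ge-2R|e|-\rho\lambda\ge-\frac\eps2|\Psi| .
\]
So every half-space in the definition of $\hat S$ contains $S$.

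\emph{The second inclusion.} Let $L^i_T\ge\sigma T$, and take $i'$ and $\mathcal R$ from Lemma \ref{count}. By Lemma \ref{rough}, some $u\in\mathcal U$ is within $1/10$ of $a_{i'}$. By \eqref{few}, some block $k\in\mathcal R$ is good for $u$. For this block, Lemma \ref{flat} gives
\[
\lambda\ge\ell_\tau-N^{-\gamma}\sqrt\tau-2N\sup_{s\le\tau}|L_s-\ell_s|\ge\tfrac12P^{-C_1}\sqrt\tau .
\]
All the normals with index in $I_k$ are within $\vartheta$ of $a_i$. By \eqref{noise},
\[
|\Psi_{k,u}-\lambda a_i|\le|e|+\vartheta\lambda\lesssim N^{-2\gamma}\lambda .
\]
Thus $(k,u)$ is accepted, and $v=\Psi_{k,u}/|\Psi_{k,u}|$ satisfies $|v-a_i|\le\eps/(4R)$. For $x\in\hat S$ we conclude that
\[
y_i(x)\ge\ip{a_i}{x-x_k}\ge\ip v{x-x_k}-2R|v-a_i|\ge-\eps .
\]
This proves \eqref{main}.\hfill$\square$

\medskip
\noindent\textit{Proof of Theorem \ref{th2}}

We apply Theorem \ref{th1} with parameters $(\eps_1,\sigma,\delta/2)$, where $\eps_1=\eps/(20dR\Lambda)$ and $\sigma=\eps/(32Rm)$. Put $\sigma_i=\EXP_\pi L^i_1$. We call a facet \emph{heavy} if $\sigma_i\ge2\sigma$, and \emph{light} otherwise.

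It\^o's formula for $|X_t-x_*|^2$, together with $y_i(x_*)\ge1$, gives
\[
2L_1\le4R^2+4R\Lambda+d+2\int_0^1\ip{X_s-x_*}{dB_s}.
\]
Hence $\sup_x\EXP_xL_1^2\le C(dR^2\Lambda)^2$. By the Markov property and Proposition \ref{mix}, the conditional mean of $L^i_{t+s+1}-L^i_{t+s}$ given $\F_t$ differs from $\sigma_i$ by at most $CdR^2\Lambda\,2^{-s/(4R^2)}$. Summing the cross terms, we get, for every initial law and every integer $t\ge1$,
\begin{equation}\label{var}
\EXP\big(L^i_t/t-\sigma_i\big)^2\le Cd^2R^6\Lambda^2/t .
\end{equation}
Since $T\ge P^9$, Chebyshev's inequality shows that, with probability at least $1-\delta/2$, all heavy facets satisfy $L^i_T\ge\sigma T$. Assume this and \eqref{main}.

We next relate $\sigma_i$ to the surface measure $\mathcal H$. Let $f=\chi y_i$, where $0\le\chi\le1$ is smooth and vanishes near the other facets. It\^o's formula under $\pi$ and the divergence theorem give
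\[
\EXP_\pi\int_0^1\chi(X_s)dL^i_s=-\frac12\int_S\operatorname{div}(g\nabla f)=\frac12\int_{F_i}\chi g\,d\mathcal H .
\]
Letting $\chi$ increase to $1$ on the relative interior of $F_i$, we obtain $\int_{F_i}g\,d\mathcal H\le2\sigma_i$.

Let $S'=\B(0,R)\cap\{y_i\ge0\text{ for all heavy }i\}$. This convex body contains $S$, and $\partial S\cap\operatorname{int}(S')$ is covered by the light facets. We use the isoperimetric inequality of \citet{DF}. It states that, for a log-concave measure $\nu$ on a convex body of diameter $D$, the $\nu$-weighted area of a surface dividing the body into two parts is at least $1/D$ times the measure of the smaller part. Thus
\[
\min\{\nu(S),\nu(S'\setminus S)\}\le2R\cdot4m\sigma\,\nu(S),
\]
and so $\nu(S')\le(1+8Rm\sigma)\nu(S)$.

By \eqref{main}, the map $x\mapsto x_*+(x-x_*)/(1+\eps_1)$ sends $\hat S$ into $S'$. It moves points by at most $2R\eps_1$, and $|\nabla V|\le2\Lambda$. Therefore
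\begin{equation}\label{measure}
\nu(\hat S)\le(1+\eps_1)^de^{4R\Lambda\eps_1}(1+8Rm\sigma)\,\nu(S).
\end{equation}
For our choice of $\eps_1$ and $\sigma$, the right-hand side is at most $(1+\eps)\nu(S)$.\hfill$\square$

\section{Appendix B}

This appendix contains the proofs of the propositions of Section \ref{setup}.

\medskip
\noindent\textit{Proof of Proposition \ref{path}}

Write $x=X_0$, so that $X_s=x+w_s+\Phi_s$. When $X_r\in F_i$, we have $\ip{X_r-x}{a_i}\le0$ and $\ip{x_*-X_r}{a_i}\ge1$. Hence, for $s\le t$,
\[
|\Phi_s|^2=2\int_0^s\ip{X_r-x-w_r}{d\Phi_r}\le2\omega L_s,
\]
and
\[
L_s\le\int_0^s\ip{x_*-x-w_r-\Phi_r}{d\Phi_r}\le2R|\Phi_s|+\omega L_s .
\]
The second inequality gives $L_s\le4R|\Phi_s|$. The first then gives $|\Phi_s|\le8R\omega$, and both claims follow.\hfill$\square$

\medskip
\noindent\textit{Proof of Proposition \ref{slab}}

Let $k\in\{1,2\}$ be the number of slabs and put $p=2+|\log\beta|$.

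\emph{A Sobolev inequality.} Let $S'$ be a convex body with $\B(x_*,1)\subset S'\subset\B(0,2R)$. We claim that, for $u\in C^1(S')$,
\begin{equation}\label{sob}
\int_{E\cap S'}u^2\le Cd^3R^2\beta p^2\int_{S'}\big(u^2+|\nabla u|^2\big).
\end{equation}
Let $z$ be uniform in $\B(x_*,1)$, and put $x_s=(1-s)x+sz$ for $0<s\le s_1=1/(2d)$. The marginals of $z$ of dimension one and two have densities bounded by $Cd$. So, for a fixed $x'$, the point $(x'-sz)/(1-s)$ belongs to $E$ with probability at most $Cd\beta/s^k$. Since $(1-s)^{-d}\le2$, a change of variables gives, for any $v\in L^2(S')$,
\[
\EXP\int_{E\cap S'}v(x_s)^2dx\le2\min\{1,Cd\beta/s^k\}\int_{S'}v^2 .
\]
Now $|u(x)|\le|u(x_{s_1})|+4R\int_0^{s_1}|\nabla u(x_s)|ds$. Minkowski's inequality and the bound
\[
\int_0^1\min\{1,Cd\beta/s^k\}^{1/2}ds\le Cp\sqrt{d\beta}
\]
give \eqref{sob}.

\emph{The case of zero drift.} Suppose that $S'$ has a smooth boundary. Let $u_s^2$ be the density at time $s$ of the reflected Brownian motion in $S'$ started at a given point. For positive solutions of $\partial_sf=\frac12\sum_l\partial_l^2f$ with Neumann conditions on a smooth compact convex domain, Theorem 1.1 of \citet{LY} states that
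\[
\frac{|\nabla f|^2}{f^2}-\frac{2\partial_sf}f\le\frac ds .
\]
Integrating this against $f=u_s^2$ gives $\int|\nabla u_s|^2\le d/(4s)$. By \eqref{sob}, the process is in $E$ at time $s$ with probability at most
\begin{equation}\label{free}
Cd^3R^2\beta p^2(1+d/s).
\end{equation}

Take smooth convex bodies $S'\supset S$ with $d_H(S',S)\le\eta$. Let $X'$ and $X$ be the driftless processes in $S'$ and $S$, with the same initial point and the same Brownian motion. By convexity,
\[
|X_s-X'_s|^2=2\int_0^s\ip{X_r-X'_r}{d\Phi_r-d\Phi'_r}\le2\eta L_s .
\]
Letting $\eta\to0$, after doubling the width of the slabs, we obtain \eqref{free} for $S$.

\emph{Adding the drift.} Take $s=1/(p\Lambda^2)\le1$ and condition on $X_{t-s}$. By Girsanov's theorem, the law of the path on $[t-s,t]$ has a density with respect to the driftless law, whose $L^p$ norm is at most $\exp((p-1)\Lambda^2s/2)\le e^{1/2}$. H\"older's inequality and \eqref{free} give
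\[
\prob(X_t\in E)\le e^{1/2}\big(Cd^4R^2\Lambda^2p^3\beta\big)^{1-1/p}.
\]
Since $\beta^{-1/p}\le e$, the proposition follows.\hfill$\square$

\medskip
\noindent\textit{Proof of Proposition \ref{mix}}

We use coupling by a change of drift, as in \citet{ATW}. Let $X$ start at $x$. Let $X'$ start at $x'$, with the same Brownian motion and the additional drift $(X_s-X'_s)/(t-s)$ for $s<t$. The convexity of $S$ and $V$ gives
\[
d|X_s-X'_s|^2\le-\frac{2|X_s-X'_s|^2}{t-s}\,ds ,
\]
so $|X_s-X'_s|\le|x-x'|(t-s)/t$. Hence $X'_t=X_t$, and the additional drift is bounded by $2R/t$. Girsanov's theorem and Pinsker's inequality yield
\[
d_{TV}\big(\prob_x(X_t\in\cdot),\prob_{x'}(X_t\in\cdot)\big)\le R/\sqrt t .
\]
For $t=4R^2$ this is $1/2$, and the Markov property gives the result.\hfill$\square$

\section{Appendix C}

\noindent\textit{Proof of Theorem \ref{th3}}

Apply Theorem \ref{th1} with parameters $(\eps_1,\sigma,\delta/8)$, where $\eps_1=\sigma=Q^{-C_4}$ and $C_4$ is a large absolute constant. In this proof $C$ does not depend on $C_4$. Define heavy and light facets as in the proof of Theorem \ref{th2}. As shown there, with probability at least $1-\delta/4$ we have $S\subset\hat S$, the inequality $y_i\ge-\eps_1$ holds on $\hat S$ for all heavy facets, and \eqref{measure} holds. We may also assume that $\Omega_k$ occurs for $M\le k<2M$. Recall that $T\ge P^9\ge\sigma^{-9}$ and $\rho<\eps_1$.

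\emph{The design matrix.} Let $\mathbf D=M^{-1}\sum_k\psi_k\bar x_k\bar x_k^\top$ be the matrix inverted in \eqref{ls}. Let $\psi^0$ be the indicator of the set $\{\min_iy_i\ge2\eps_1\}$. Since $S\subset\hat S$, we have $\psi_k\ge\psi^0(x_k)$. By Proposition \ref{mix}, each entry of $M^{-1}\sum_k\psi^0(x_k)\bar x_k\bar x_k^\top$ is within $CR^3/\sqrt T$, in $L^2$, of the corresponding entry of $\int\psi^0\bar x\bar x^\top d\pi$.

Let $(v,t)$ be a unit vector of $\R^d\times\R$, and let $0<r<1/2$. If $|v|\le1/(4R)$, then $|\ip vx+t|\ge1/2$ on $S$. Otherwise, $\{x\colon|\ip vx+t|\le r\}$ is contained in a slab of width $8Rr$. By Proposition \ref{slab}, applied with $X_0\sim\pi$, this slab has probability at most $1/4$ for some $r\ge Q^{-C}$. The same proposition gives $\pi(\psi^0=0)\le1/4$ when $C_4$ is large. Hence $\int\psi^0\bar x\bar x^\top d\pi\succeq\frac12r^2I$. By Chebyshev's inequality, $\mathbf D\succeq Q^{-C}I$ outside an event of probability at most $\delta/4$.

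\emph{The drift.} Let $\delta_kB$ and $\delta_k\Phi$ denote the increments of $B$ and $\Phi$ over block $k$. By \eqref{sde},
\[
(\tilde\Theta-\Theta)\mathbf D=\frac1T\sum_{k=M}^{2M-1}\psi_k\Big(\delta_kB+\int_{k\tau}^{(k+1)\tau}\big(\mu(X_s)-\mu(x_k)\big)ds+\delta_k\Phi\Big)\bar x_k^\top .
\]
The set $\hat S$ is determined by the path up to time $T$ and by the independent draws of Step 2. So the Brownian term is a martingale, and its Hilbert--Schmidt norm is at most $2R\sqrt{d/T}$ in $L^2$. By \eqref{local}, the second term is at most $2R\Lambda\rho$.

If $\psi_k=1$ and the facet $F_i$ is heavy, then $x_k-2\eps_1a_i\in\hat S$. This gives $y_i(x_k)\ge\eps_1>\rho$, so $F_i$ is not touched in block $k$. The third term is therefore at most
\[
\frac{2R}T\sum_{i\text{ light}}(L^i_{2T}-L^i_T).
\]
By \eqref{var}, the expectation of this bound is at most $CRm\sigma$. Markov's inequality now shows that, with probability at least $1-\delta$ overall,
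\[
\|\tilde\Theta-\Theta\|_{HS}\le Q^{C-C_4}.
\]
The same bound holds for $\hat\Theta$, which is a projection of $\tilde\Theta$ onto a convex set containing $\Theta$.

\emph{The density and the level sets.} On $\B(0,R)$, the exponents defining $\hat g$ and $g$ differ by at most $3R^2\|\hat\Theta-\Theta\|_{HS}$. By \eqref{measure}, $\nu(\hat S\setminus S)\le Q^{C-C_4}\nu(S)$. Together with $S\subset\hat S$, these bounds give $\int|\hat g-g|\le Q^{C-C_4}$. Finally, $|g-\lambda|\le|g-\hat g|$ on $G_{\hat g}(\lambda)\triangle G_g(\lambda)$, for every $\lambda>0$. Taking $C_4$ large enough completes the proof.\hfill$\square$

\end{document}
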